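\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\bb}{\mathbf b}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}

\begin{document}

\title[Extracting roots of homotopies]{Extracting roots of homotopies of curves without increasing length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if the $m$-fold iterates of two closed curves on an orientable Riemannian surface are homotopic through curves of length less than $L$, then so are the curves themselves. The case of contractions was conjectured by Chambers and Liokumovich. We also find the optimal form of the length bound. Our second result is that, on a Riemannian $2$-sphere, all nonzero multiples of the generator of the first homology of the free loop space have the same minimax level. This was known for odd multiples.

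The first proof cuts a curve at self-intersections into a prime number $p$ of loops, and counts these decompositions with weights in $\F_p$. The second uses a congruence for winding numbers.
\end{abstract}

\maketitle

\section{Introduction}

We prove two theorems about the lengths of curves in homotopies on a Riemannian surface. Surfaces are connected and may have boundary. For a closed curve $\alpha$, we write $|\alpha|$ for its length and $m\alpha$ for the curve that runs $m$ times along $\alpha$.

\begin{theorem}\label{thm:roots}
Let $\alpha$ and $\beta$ be closed curves on an orientable Riemannian surface, and let $m\geq 1$. If $m\alpha$ and $m\beta$ are homotopic through curves of length less than $L$, then $\alpha$ and $\beta$ are homotopic through curves of length less than $L$.

In particular, if $m\alpha$ can be contracted through curves of length less than $L$, then so can $\alpha$.
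\end{theorem}

G.~R. Chambers and Y. Liokumovich proved the last statement for $m=2$ in \cite[Theorem 1.2]{CL1}, and for arbitrary $m$ and simple $\alpha$ in \cite{CL3}. The general case is Conjecture 1 of \cite{CL3}. It is an effective version of the absence of torsion in the fundamental group of an orientable surface, and the first statement is an effective version of the uniqueness of roots. If $\alpha$ and $\beta$ are simple and non-contractible, then \cite[Theorem 1.1]{CL1} turns the resulting homotopy into an isotopy. The statement about contractions extends to non-orientable surfaces whenever $\alpha$ is contractible at all (Corollary \ref{cor:nonorientable}).

One motivation for these problems is a question of N. Hingston and H.-B. Rademacher (see \cite{HR} and \cite[Question 3.2.1]{BM}). For an integral homology class $X$ of the free loop space of a Riemannian sphere, let $cr(X)$ be the infimum of those $L$ for which $X$ is represented by a cycle of curves of length less than $L$. Can $cr(mX)$ be smaller than $cr(X)$? Our second theorem settles this for one-dimensional classes on $S^2$.

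\begin{theorem}\label{thm:levels}
Let $\Lambda$ be the free loop space of a Riemannian $2$-sphere, and let $X$ generate $H_1(\Lambda;\Z)\cong\Z$. Then $cr(mX)=cr(X)$ for every integer $m\neq 0$.
\end{theorem}

For odd $m$ this is \cite[Corollary 1.3]{CL2}, and we use that result. What is new is the even case, which includes the case $m=2$ singled out in \cite{CL1}.

Theorem \ref{thm:roots} is a consequence of a sharper statement, which requires some notation.

\begin{definition}
We write $\alpha\sim_L\beta$ if $\alpha$ and $\beta$ are homotopic through curves of length less than $L$. The equivalence classes are called \emph{$L$-classes}. The one containing the constant curves is \emph{trivial}. For $|\alpha|<L$, put
$$[\alpha]_L=\inf\{|\beta| : \beta\sim_L\alpha\}.$$
\end{definition}

\noindent\textbf{Theorem $\bm{1.1'}$.} \emph{Let $\alpha$ be a closed curve on an orientable Riemannian surface. Suppose that $|\alpha|<L$ and that the $L$-class of $\alpha$ is non-trivial, and put $\ell=[\alpha]_L$. Let $m\geq1$, and let $\gamma$ be homotopic to $m\alpha$ through curves of length less than
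$$L+(m-1)\ell .$$
Then $|\gamma|\geq m\ell$. If moreover $\gamma=m\beta$, then $\beta\sim_L\alpha$.}

\vspace{2mm}

For every $m$ the bound $L+(m-1)\ell$ is the best possible (Proposition \ref{prop:sharp}). The theorem gives $[m\alpha]_L\geq m[\alpha]_L$ whenever $m|\alpha|<L$. Letting $L\to\infty$, we recover the classical fact that, on an orientable surface, iterates of a shortest curve in a free homotopy class are again shortest (see \cite{FHS}).

The proof for $m=2$ in \cite{CL1} follows a single self-intersection through the homotopy and applies a parity argument. For a prime $p$, we follow $p-1$ self-intersections at once, and replace parity by a weighted count in $\F_p$. Several ingredients of this count are known. Cutting a loop at one self-intersection, with signs, gives Turaev's cobracket \cite{T1}, and the trees obtained by cutting at several self-intersections appear in \cite{T2}. Our weights satisfy the antisymmetry and Arnold relations, which describe Lie coalgebras in terms of trees \cite{SW}. They were suggested by the $p$-th power operation of a restricted Lie algebra \cite{J}. No results from these four papers are needed below.

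In section 2 we define the count and prove its invariance. In section 3 we compute it for an iterated curve and prove Theorems $1.1'$ and \ref{thm:roots}. In section 4 we prove Theorem \ref{thm:levels}. In section 5 we show that Theorem $1.1'$ is sharp, and that the parametric version proposed in Question 3 of \cite{CL3} is false. Our method does not control the number of self-intersections in a homotopy, and we do not settle Conjecture 2 of \cite{CL3}, which asks for such control.

\section{Splitting a curve into loops}

Let $M$ be an oriented Riemannian surface. Closed curves are piecewise smooth and are considered up to orientation preserving reparametrization. All our length bounds are strict, so we may push curves and homotopies slightly into the interior and assume that $M$ has no boundary. We use two standard facts.

\begin{itemize}
\item[(F1)] If $|\beta|<L$, then every curve of length less than $L$ that is sufficiently $C^0$-close to $\beta$ lies in the $L$-class of $\beta$. To see this, shorten both curves to inscribed geodesic polygons with the same fine subdivision.

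\item[(F2)] Call a curve \emph{generic} if it is an immersion whose self-intersections are transverse double points, which we call \emph{crossings}. Every $L$-class contains a generic curve. Two generic curves in the same $L$-class are joined by a smooth homotopy, through curves of length less than $L$, that is generic except at finitely many times. At each of these times one Reidemeister move occurs: a small loop is born or dies ($R1$), two strands pass through a tangency ($R2$), or three strands pass through a triple point ($R3$). See \cite[Proposition 2.1 and Lemma 2.2]{CL1}.
\end{itemize}

Let $x=\gamma(s_1)=\gamma(s_2)$ be a crossing of a generic curve, labelled so that $(\gamma'(s_1),\gamma'(s_2))$ is a positive basis. The closed curves
$$\gamma_x^+=\gamma|_{[s_1,s_2]},\qquad \gamma_x^-=\gamma|_{[s_2,s_1]}$$
are the positive and negative \emph{halves} of $\gamma$ at $x$. Viewing $S^1$ as the boundary of a disc, we represent $x$ by the chord from $s_1$ to $s_2$.

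\begin{definition}
An \emph{$n$-splitting} of $\gamma$ is a set $S$ of $n-1$ crossings whose chords are pairwise disjoint. These chords cut the disc into $n$ regions. For each region, the arcs of $\gamma$ on its boundary form a closed curve, called a \emph{piece} of $S$.
\end{definition}

The lengths of the pieces add up to $|\gamma|$. The pieces are the vertices of a tree whose edges are the elements of $S$. Each $x\in S$ separates the pieces that make up $\gamma_x^+$ from those that make up $\gamma_x^-$.

Fix a prime $p$, and let $1\leq n\leq p$. We give the pieces \emph{charges} in $\F_p$. If $n=p$, every piece has charge $1$. If $n<p$, we choose one piece as the \emph{root} and give it charge $1-n$, and the other pieces have charge $1$. A splitting together with these data is a \emph{charged splitting}. In both cases the total charge is zero.

For $x\in S$, let $q(x)$ be the total charge of the pieces in $\gamma_x^+$. The pieces in $\gamma_x^-$ then have total charge $-q(x)$. One of the two halves has no root and consists of between $1$ and $p-1$ pieces, so $q(x)\neq0$. The \emph{weight} of the charged splitting is
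$$w(S)=\prod_{x\in S}\frac1{q(x)}\in\F_p\setminus\{0\}.$$

\begin{definition}
Let $\cA$ be a set of unordered $n$-tuples of closed curves carrying charges as above, and let $0<K\leq\infty$. We say that $\cA$ is \emph{$K$-stable} if the following two conditions hold.
\begin{enumerate}
\item No tuple in $\cA$ contains a constant curve.
\item Membership in $\cA$ is constant along every continuous path of tuples in which the lengths vary continuously and the total length stays less than $K$.
\end{enumerate}
For a generic curve $\gamma$, let $W_\cA(\gamma)$ be the sum of $w(S)$ over all charged $n$-splittings of $\gamma$ whose pieces form a tuple in $\cA$.
\end{definition}

\begin{proposition}\label{prop:invariance}
If $\cA$ is $K$-stable, then $W_\cA(\gamma)$ depends only on the $K$-class of $\gamma$.
\end{proposition}

\begin{proof}
Take a homotopy $\gamma_t$ as in (F2). Between moves, the splittings persist and their pieces vary continuously, so $W_\cA(\gamma_t)$ is constant.

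Suppose that a move occurs at time $t_0$. The pieces of a splitting just before or just after the move have limits as $t\to t_0$. By stability, these limits determine whether the splitting is counted, and it is not counted if one of them is constant. A splitting that uses none of the crossings involved in the move persists with the same weight. We examine the other splittings.

\vspace{1mm}
\noindent\textbf{Move $R1$.} A splitting that uses the crossing of the small loop has this loop as a piece, so it is not counted.

\vspace{1mm}
\noindent\textbf{Move $R2$.} Let $x$ and $y$ be the two crossings that are born or die. Their chords have the same limit, and $\gamma_x^\pm$ has the same limit as $\gamma_y^\mp$. If a splitting uses both, then the region between the two chords gives a piece with constant limit. The splittings that use exactly one are paired by exchanging $x$ and $y$. Paired splittings have the same limit pieces, and their weights are opposite because $q(y)=-q(x)$. So their contributions cancel.

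\vspace{1mm}
\noindent\textbf{Move $R3$.} Let $s_1,s_2,s_3$ be the preimages of the triple point in cyclic order, with indices taken modulo $3$. Let $v_i$ be the tangent vector at $s_i$, and let $x_i$ be the crossing of the strands through $s_i$ and $s_{i+1}$. A splitting that uses only one of the $x_i$ persists with the same weight. A splitting that uses all three has the small triangle as a piece. It remains to consider those that use exactly two.

Put $\epsilon_i=\operatorname{sign}\det(v_i,v_{i+1})$. Put $\delta_i=1$ if, before the move, the $i$-th strand meets $x_{i-1}$ before $x_i$, and put $\delta_i=-1$ otherwise. The move reverses the order of the two crossings on each strand. Hence the chords of $x_{i-1}$ and $x_i$ are disjoint before the move if $\delta_i=1$, and after the move if $\delta_i=-1$, but never both.

In local coordinates just before the move, $x_i-x_{i-1}$ points approximately in the direction $\delta_iv_i$. The determinant of two consecutive sides of a triangle does not depend on which two are taken, so $\delta_i\delta_{i+1}\epsilon_i$ is independent of $i$. Multiplying by $\delta_1\delta_2\delta_3\epsilon_1\epsilon_2\epsilon_3$, we find that
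\begin{equation}\label{eq:sign}
\kappa=\delta_i\epsilon_{i-1}\epsilon_i\quad\text{is independent of }i.
\end{equation}

Now fix the set $S_0$ of the remaining crossings of the splitting. Whichever two of the $x_i$ are used, the chords of $S_0$ avoid their chords exactly when each chord of $S_0$ has both ends in a single arc $[s_j,s_{j+1}]$. The three choices give the same limit pieces. Fix the charges on these pieces, and let $q_i$ be the total charge of those lying over $[s_i,s_{i+1}]$. Then $q_1+q_2+q_3=0$, and $q(x_i)=\epsilon_iq_i$ whenever $x_i$ is used. The crossings in $S_0$ contribute the same factor to all three weights. Up to this factor, the contribution before the move minus the contribution after it is, by \eqref{eq:sign},
$$\sum_{i=1}^3\frac{\delta_i\epsilon_{i-1}\epsilon_i}{q_{i-1}q_i}=\kappa\,\frac{q_1+q_2+q_3}{q_1q_2q_3}=0.\qedhere$$
\end{proof}

We therefore regard $W_\cA$ as a function on $K$-classes, defined also for curves that are not generic.

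Stable sets can be defined by purely topological conditions. Let $\Sigma$ be an oriented surface and let $\bb$ be a multiset of non-trivial free homotopy classes in $\Sigma$. A splitting has \emph{type} $\bb$ if the classes of its pieces form the multiset $\bb$. This condition is $\infty$-stable, and it remains so if we also restrict the class of the root. When $\bb$ has $p$ elements, we write $W_\bb$ for the corresponding count. The next lemma expresses most of these counts through Turaev's cobracket.

\begin{lemma}\label{lem:cobracket}
Suppose that the $p$ classes in $\bb$ are not all equal. Then there is an $\F_p$-valued function $\Psi$ of two free homotopy classes such that, for every generic curve $\gamma$ in $\Sigma$,
$$W_\bb(\gamma)=\sum_x\big(\Psi(\gamma_x^+,\gamma_x^-)-\Psi(\gamma_x^-,\gamma_x^+)\big),$$
where $x$ runs over all crossings of $\gamma$.
\end{lemma}

\begin{proof}
Choose a class $c$ in $\bb$, and let $k$ be its multiplicity, so that $0<k<p$. For a non-empty proper sub-multiset $\bb'$ of $\bb$, let $A_{\bb'}$ be the weighted count of the charged splittings of type $\bb'$ whose root lies in $c$. Let $B_{\bb'}$ be the weighted count of those whose root does not lie in $c$. By Proposition \ref{prop:invariance}, both are functions of the free homotopy class.

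Let $S$ be a splitting of $\gamma$ of type $\bb$. Choose a piece $r$ in the class $c$ and a piece $r'$ not in the class $c$. Let $x_1,\dots,x_l$ be the edges of the path from $r$ to $r'$ in the tree of $S$. Let $\gamma_{x_j}^{\epsilon_j}$, with $\epsilon_j=\pm1$, be the half at $x_j$ that contains $r$, and let $n_j$ be the number of pieces in it. Then $0<n_1<\dots<n_l<p$, and $q(x_j)=\epsilon_jn_j$.

Cutting at $x_i$ gives a splitting $S_i$ of the half containing $r$ and a splitting $S_i'$ of the other half. We charge them by taking $r$ and $r'$ as roots. An edge off the path keeps its value of $q$, since the side of it facing away from the path is unchanged and has no root. For $j\neq i$, the new value of $q(x_j)$ is $\epsilon_j(n_j-n_i)$. Setting $z=0$ in the partial fraction expansion of $\prod_j(z+n_j)^{-1}$ gives
$$\prod_{j=1}^l\frac1{n_j}=\sum_{i=1}^l\frac1{n_i}\prod_{j\neq i}\frac1{n_j-n_i}.$$
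Consequently,
\begin{equation}\label{eq:cut}
w(S)=\sum_{i=1}^l\frac{\epsilon_i}{n_i}\,w(S_i)\,w(S_i').
\end{equation}

We sum \eqref{eq:cut} over all $S$, $r$ and $r'$. The left side gives $k(p-k)W_\bb(\gamma)$. On the right side, we group the terms by the crossing $x=x_i$ and the sign $\epsilon_i$. After rounding the corner at $x$, each half is a generic curve, and a splitting of $\gamma$ that uses $x$ is the same as a pair of splittings of the two halves. This gives the required formula with
$$\Psi(\mu,\nu)=\frac1{k(p-k)}\sum_{(\bb',\bb'')}\frac{A_{\bb'}(\mu)\,B_{\bb''}(\nu)}{\#\bb'},$$
where the sum is over ordered pairs of non-empty multisets with union $\bb$.
\end{proof}

\section{Homotopy of an iterated loop}

Let $\cC$ be a non-trivial $L$-class on $M$, and put
$$\ell=\inf_{\beta\in\cC}|\beta|,\qquad K=L+(p-1)\ell.$$

\begin{lemma}\label{lem:stable}
The set of $p$-tuples of curves in $\cC$ is $K$-stable.
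\end{lemma}

\begin{proof}
The class $\cC$ contains no constant curve. Consider a path of $p$-tuples with continuously varying lengths and total length less than $K$. By (F1), the set of times at which all $p$ curves lie in $\cC$ is open. At a limit of such times, each curve has length at least $\ell$, so each has length less than $K-(p-1)\ell=L$. By (F1) again, all of them lie in $\cC$. Thus this set of times is also closed.
\end{proof}

Let $W_\cC$ denote the resulting invariant of $K$-classes. It detects $p$-th roots.

\begin{proposition}\label{prop:power}
Let $\alpha$ be a closed curve with $p|\alpha|<K$. Then $W_\cC(p\alpha)\neq0$ if and only if $\alpha\in\cC$.
\end{proposition}

\begin{proof}
Since $K\leq pL$, we have $|\alpha|<L$. By (F1), we may assume that $\alpha:\R/\Z\to M$ is generic and that $\alpha([-\eta,0])$ contains no crossing, for some small $\eta>0$. The image of $\alpha$ is a directed graph $G$, whose vertices are the crossings and $\alpha(0)$. Let $\Sigma$ be an open regular neighbourhood of $G$.

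\vspace{1mm}
\noindent\textbf{A generic perturbation of $p\alpha$.} Define $f$ on $\R/p\Z$ by letting $f(s)=s$ on $[0,p-\eta]$, letting it decrease linearly to $0$ on $[p-\eta,p]$, and rounding the two corners. Let $\nu$ be a unit normal field along $\alpha$, which exists because $M$ is oriented. For small $\varepsilon>0$, put
$$\gamma(s)=\exp_{\alpha(s)}\big(\varepsilon f(s)\nu(s)\big),\qquad s\in\R/p\Z.$$
This is a generic curve in $\Sigma$, and $\gamma\sim_Kp\alpha$. Its crossings are of two kinds.
\begin{itemize}
\item Near each crossing $\alpha(a)=\alpha(b)$, two families of $p$ parallel strands meet in a \emph{grid} of $p^2$ crossings. Their chords are close to $\{a+i,b+j\}$, for $i,j\in\Z/p\Z$.
\item The strand along which $f$ decreases crosses the other $p-1$ strands, all in the same direction. We call these $p-1$ crossings the \emph{seam}. Their chords are $\{j-j\eta/p,\ p-j\eta/p\}$, for $1\leq j\leq p-1$.
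\end{itemize}
The chords of the seam are nested. So the seam is a $p$-splitting, and each of its pieces converges to $\alpha$ as $\varepsilon\to0$.

The combinatorics of the chords does not depend on the small number $\varepsilon$. As $\varepsilon\to0$, each piece of each splitting converges to a directed closed walk in $G$. This walk is not constant, because near a grid or the seam some coordinate increases along all the strands. A directed closed walk never backtracks. It is therefore non-contractible in $\Sigma$, and it is determined by its free homotopy class in $\Sigma$. By Lemma \ref{lem:stable}, the pieces of a $p$-splitting all lie in $\cC$ exactly when the limiting walks do. Hence
\begin{equation}\label{eq:types}
W_\cC(p\alpha)=\sum_\bb W_\bb(\gamma),
\end{equation}
where $\bb$ runs over the multisets of $p$ directed closed walks in $G$ that belong to $\cC$, and the terms on the right are computed in $\Sigma$.

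\vspace{1mm}
\noindent\textbf{Types whose walks are not all equal.} We apply Lemma \ref{lem:cobracket}. The free homotopy classes of the two halves at the grid crossing near $\{a+i,b+j\}$ depend only on $a$, $b$ and the residue $j-i$. So the crossings of each grid fall into groups of $p$ with equal contributions, and their total is zero in $\F_p$. At the crossings of the seam, the pair of halves runs through the classes $(j\alpha,(p-j)\alpha)$, once for each $j$. The seam therefore contributes
$$\sum_{j=1}^{p-1}\big(\Psi(j\alpha,(p-j)\alpha)-\Psi((p-j)\alpha,j\alpha)\big)=0.$$
Thus $W_\bb(\gamma)=0$.

\vspace{1mm}
\noindent\textbf{Types whose walks are all equal.} Suppose that all pieces of a $p$-splitting $S$ converge to the same walk $\omega$. Together the pieces run $p$ times along each edge of $G$, so $\omega$ runs once along each edge. At a crossing of $\alpha$, the walk $\omega$ then either turns on both visits or goes straight on both visits.

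If it turns, then every passage of a piece through the corresponding grid turns. So each of the $p$ disjoint strands in one family of the grid contains a point of $S$. This is impossible, as $S$ has only $p-1$ elements.

Hence $\omega$ goes straight at every crossing, that is, $\omega=\alpha$. In a disc around a grid, the pieces then form $p$ arcs from left to right and $p$ arcs from bottom to top. Each arc of the first kind must cross each arc of the second kind, and this can only happen at a crossing of the grid that is not in $S$. This accounts for all $p^2$ crossings of the grid. So $S$ contains no grid crossing, and $S$ is the seam.

It follows that the sum \eqref{eq:types} is the weight of the seam if $\alpha\in\cC$, and is zero otherwise. Since weights are nonzero, the proposition is proved.
\end{proof}

\begin{proof}[Proof of Theorem $1.1'$]
The case $m=1$ is immediate. Suppose next that $m=p$ is prime, and let $\cC$ be the $L$-class of $\alpha$. By Propositions \ref{prop:invariance} and \ref{prop:power},
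$$W_\cC(\gamma)=W_\cC(p\alpha)\neq0.$$
So every generic curve in the $K$-class of $\gamma$ has a splitting into $p$ pieces that lie in $\cC$, and has length at least $p\ell$. Approximating $\gamma$ by such curves, with converging lengths, gives $|\gamma|\geq p\ell$. If $\gamma=p\beta$, then $\beta\in\cC$ by Proposition \ref{prop:power}.

For composite $m$ we use induction. Write $m=pm'$ with $p$ prime, and put $L'=L+(m'-1)\ell$. From $m|\alpha|<L+(m-1)\ell$ and $|\alpha|\geq\ell$ we get $m'|\alpha|<L'$. The theorem for $m'$ shows that $\ell'=[m'\alpha]_{L'}$ is at least $m'\ell$. It also shows that the $L'$-class of $m'\alpha$ is non-trivial, because a constant curve is its own $m'$-fold iterate. Since
$$L'+(p-1)\ell'\geq L+(m-1)\ell,$$
the prime case applies to $m'\alpha$ and $L'$. It gives $|\gamma|\geq p\ell'\geq m\ell$. If $\gamma=m\beta$, it also gives $m'\beta\sim_{L'}m'\alpha$, and then $\beta\sim_L\alpha$ by the theorem for $m'$.
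\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:roots}]
If $\alpha$ and $\beta$ both lie in the trivial $L$-class, there is nothing to prove. Otherwise, we apply Theorem $1.1'$ to one that does not.
\end{proof}

\begin{corollary}\label{cor:nonorientable}
Theorem \ref{thm:roots} holds on a non-orientable surface if $\alpha$ and $\beta$ are orientation preserving loops. In particular, on any Riemannian surface, if $\alpha$ is contractible and $m\alpha$ can be contracted through curves of length less than $L$, then so can $\alpha$.
\end{corollary}

\begin{proof}
Every lift of $\alpha$ or $\beta$ to the orientation double cover is closed. So the given homotopy lifts to a homotopy between the $m$-fold iterates of two such lifts. Apply Theorem \ref{thm:roots} in the cover and project.
\end{proof}

\noindent\textbf{Remark.} Some hypothesis is needed here when $m$ is even. On the projective plane there is a non-contractible curve with contractible double, and on the Klein bottle there are non-homotopic curves with homotopic doubles. We do not know whether the first statement of Theorem \ref{thm:roots} holds for orientation reversing loops when $m$ is odd.

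\section{Sweepouts of even degree}

Fix a Riemannian metric and an orientation on $S^2$, and let $\Lambda_L\subset\Lambda$ be the set of curves of length less than $L$. A \emph{closed family} is a loop in $\Lambda$. It defines a map from the torus to $S^2$, and the degree of this map identifies $H_1(\Lambda;\Z)$ with $\Z$. The image of $H_1(\Lambda_L;\Z)$ is the subgroup $d\Z$ generated by the degrees of the closed families in $\Lambda_L$. Here $d\geq0$.

\begin{proposition}\label{prop:odd}
The integer $d$ is either zero or odd.
\end{proposition}

\begin{proof}
An \emph{index function} of a closed curve $\gamma$ is a locally constant function $u:S^2\setminus\gamma\to\Z$ that increases by $1$ when we cross a strand of $\gamma$ from right to left. More precisely, its increment along a path is the intersection number of the path with $\gamma$. Such a function exists and is unique up to an additive integer.

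An index function can be transported along a homotopy by keeping its value at each point constant as long as the curve avoids that point. With the appropriate sign convention, transport around a closed family of degree $n$ takes $u$ to $u+n$.

Suppose that $d$ is even and positive. Transport in $\Lambda_L$ is then independent of the path modulo $d$. So we can select, for each $\gamma\in\Lambda_L$, one residue class modulo $d$ of index functions, in such a way that transport in $\Lambda_L$ preserves the selection. We call the selected functions \emph{admissible}. We may arrange that the zero function is admissible for constant curves.

\vspace{1mm}
\noindent\textbf{A residue modulo $2d$.} Let $\gamma\in\Lambda_L$ be generic, with $N$ crossings, and let $u$ be an admissible index function for it. For a point $s\in S^1$ that is not mapped to a crossing, let $a(s)$ be the sum of the values of $u$ on the two sides of $\gamma$ at $s$. This number is odd. For each crossing $x$, put $\sigma_x(s)=\pm1$ according as $s$ lies in $\gamma_x^+$ or $\gamma_x^-$. Define
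$$\rho=a(s)+\sum_x\sigma_x(s).$$
When $s$ passes a crossing $x$ and enters $\gamma_x^+$, it crosses the other strand from left to right. So $a$ decreases by $2$ while $\sigma_x$ increases by $2$. The opposite happens when $s$ enters $\gamma_x^-$. Hence $\rho$ is independent of $s$; this is Whitney's formula for the turning number \cite{W}. Note that $N-\rho$ is odd.

For each crossing $x$, choose admissible index functions $u_x^\pm$ of the halves $\gamma_x^\pm$. The function $u_x^++u_x^--u$ is constant, and we normalize the choice by requiring
\begin{equation}\label{eq:normal}
0\leq u_x^++u_x^--u<d.
\end{equation}
The only remaining freedom is to add a multiple of $d$ to $u_x^+$ and subtract it from $u_x^-$. So $u_x^+-u_x^-$ is well defined modulo $2d$. Put
$$Q(\gamma,u)=\sum_x(u_x^+-u_x^-)+u^2-\rho u \pmod{2d}.$$
When we cross $\gamma$ at $s$ from right to left, the three terms change by $\sum_x\sigma_x(s)$, $a(s)$ and $-\rho$. These changes add up to zero. So $Q(\gamma,u)$ is a constant function, which we regard as an element of $\Z/2d\Z$.

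\vspace{1mm}
\noindent\textbf{Invariance.} We claim that $Q$ does not change when $(\gamma,u)$ is transported along a homotopy in $\Lambda_L$ as in (F2). Near any given time, we evaluate $Q$ at a point off the curves and away from the move, and we compute $\rho$ at a point $s$ away from the move. At each crossing that persists we transport the functions $u_x^\pm$, which preserves admissibility and \eqref{eq:normal}. This proves the claim between moves and across $R3$ moves.

Suppose that an $R2$ move creates crossings $x$ and $y$. Then $\gamma_y^\pm$ and $\gamma_x^\mp$ have the same limit, so away from the move we may take $u_y^\pm=u_x^\mp$. The contributions of $x$ and $y$ cancel, both in the first term of $Q$ and in $\rho$.

Suppose that an $R1$ move creates a crossing $x$, and let $\gamma_x^{\sigma}$, with $\sigma=\pm1$, be the half that is not the small loop. This half converges to the whole curve, and the other half converges to a constant curve. So away from the move we may take $u_x^\sigma=u$ and $u_x^{-\sigma}=0$. The first term of $Q$ then changes by $\sigma u$, and $\rho$ changes by $\sigma$. Hence $Q$ is unchanged.

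\vspace{1mm}
\noindent\textbf{Monodromy.} Consider a closed family in $\Lambda_L$ of degree $n\in d\Z$. We may assume that it starts at a generic curve $\gamma$ and is as in (F2). By invariance, $Q(\gamma,u+n)=Q(\gamma,u)$. On the other hand, replacing $u$ by $u+n$ replaces $\rho$ by $\rho+2n$, and we can preserve \eqref{eq:normal} by adding $n$ to each $u_x^+$. Therefore, modulo $2d$,
\begin{align*}
0&\equiv Q(\gamma,u+n)-Q(\gamma,u)\\
&\equiv nN+(u+n)^2-u^2-(\rho+2n)(u+n)+\rho u\\
&=n(N-\rho-n).
\end{align*}
Since $n$ is even, the factor $N-\rho-n$ is odd. So $n/d$ is even. Thus every closed family in $\Lambda_L$ has degree divisible by $2d$, contrary to the definition of $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:levels}]
Clearly $cr(mX)\leq cr(X)$. Let $L>cr(mX)$. Then $d\neq0$, so $d$ is odd by Proposition \ref{prop:odd}. Hence $\Lambda_L$ contains a closed family of some odd degree $k$.

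By \cite[Corollary 1.3]{CL2}, for odd $k$ the minimax level over closed families of degree $k$ equals the minimax level over closed families of degree $1$. That result is stated for the square root of the energy, which gives the same levels as length after reparametrizing curves with constant speed. We conclude that $cr(X)<L$.
\end{proof}

Together with \cite[Theorem 1.2]{CL2}, this shows that any closed family of nonzero degree in $\Lambda_L$ can be replaced by a sweepout of degree one consisting of simple or constant curves of length less than $L$.

\section{Sharpness and a parametric counter-example}

We first show that the bound in Theorem $1.1'$ cannot be increased.

\begin{proposition}\label{prop:sharp}
Let $M$ be the unit sphere with an open cap of radius $r<\pi/2$ removed. Let $\alpha=\partial M$, $L=2\pi$ and $\ell=2\pi\sin r$. Then the $L$-class of $\alpha$ is non-trivial and $[\alpha]_L=\ell$. For every $m$, the curve $m\alpha$ can be contracted through curves of length at most $L+(m-1)\ell$.
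\end{proposition}

\begin{proof}
It is classical that a closed curve $\gamma$ of length less than $2\pi$ on the unit sphere lies in an open hemisphere. The centres of the open hemispheres containing $\gamma$ form a convex set. So there is a unique index function $u_\gamma$ that vanishes outside these hemispheres, and it is preserved by transport through curves of length less than $2\pi$.

If $\gamma\sim_L\alpha$ in $M$, it follows that $u_\gamma=\pm1$ on the removed cap. In particular, $\gamma$ is not constant. Every great circle that meets the cap passes through points where $u_\gamma\neq0$ and points where $u_\gamma=0$, so it meets $\gamma$ at least twice. Crofton's formula gives $|\gamma|\geq|\alpha|=\ell$.

Now fix a point $o$ on $\alpha$. The circles in $M$ that are tangent to $\alpha$ at $o$ form a contraction of $\alpha$ through loops based at $o$ of length at most $2\pi$. Applying it to the $m$ copies of $\alpha$, one at a time, gives the required contraction of $m\alpha$.
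\end{proof}

Letting $r\to0$, we also see that for no $m$ can the bound $L$ in the conclusion of Theorem \ref{thm:roots} be replaced by $cL$ with a constant $c<1$.

Question 3 of \cite{CL3} asks whether a $k$-parameter family of closed curves on an orientable surface can be deformed to a family of points through curves of length less than $L$, given that the doubled family can. On the sphere there is a topological obstruction.

\begin{proposition}
On any Riemannian $2$-sphere there is a family of closed curves $\{\gamma^s\}_{s\in S^3}$ that cannot be deformed to a family of points, although $\{2\gamma^s\}$ can be so deformed through curves of bounded length.
\end{proposition}

\begin{proof}
Let $\Omega\subset\Lambda$ be the based loop space. Take a smooth family representing the nonzero element of $\pi_3(\Omega)\cong\pi_4(S^2)\cong\Z/2\Z$. Doubling loops acts on $\pi_3(\Omega)$ as multiplication by $2$, so the doubled family is null-homotopic. A piecewise smooth null-homotopy consists of curves of bounded length.

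Suppose that the family itself could be deformed in $\Lambda$ to a family of points $g:S^3\to S^2$. Evaluating the deformation at the base point of $S^1$ shows that $g$ is null-homotopic, so the family is null-homotopic in $\Lambda$. This is impossible, because the evaluation fibration $\Lambda\to S^2$ has a section and hence $\pi_3(\Omega)\to\pi_3(\Lambda)$ is injective.
\end{proof}

\end{document}
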